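\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf The Maurey--Rosenthal theorem\\ off the diagonal and without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defant's form of the Maurey--Rosenthal theorem turns an $\ell_r$-valued
inequality for a homogeneous operator from an $r$-convex into an $r$-concave
quasi K\"othe function space into a weighted inequality. We remove both
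geometric assumptions, and we replace $\ell_r$ by two arbitrary Orlicz sequence
spaces, for instance $\ell_p$ and $\ell_q$. The vector-valued inequality is then
equivalent to a family of weighted modular inequalities. This holds for all
sublinear operators, and for all homogeneous operators if $p=q$ or if the domain
has finite concavity; the last condition cannot be dropped. For linear operators
we obtain factorizations through $L_{q,\min(1,q)}\to L_q$ if $p<q<2$ and through
$L_p\to L_{p,\infty}$ if $2<p<q$. In these two ranges the class of
$(q,p)$-regular operators depends on only one of its two indices.
\end{abstract}

Let $T$ be a positively homogeneous operator between quasi K\"othe function
spaces $X(\mu)$ and $Y(\nu)$, let $0<p\le q\le\infty$, and consider the
\emph{vector-valued norm inequality}
\begin{equation}\label{vv}
 \Big\|\Big(\sum_{k=1}^n|Tx_k|^q\Big)^{1/q}\Big\|_Y\le
 c\,\Big\|\Big(\sum_{k=1}^n|x_k|^p\Big)^{1/p}\Big\|_X .
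\end{equation}
Extending the work of Rosenthal \cite{Ro}, Maurey \cite{Ma}, and
Garc\'ia-Cuerva and Rubio de Francia \cite{GR}, Defant \cite[Theorem~2]{De}
proved the following. If $p=q=r<\infty$, $X$ is $r$-convex and $Y$ is
$r$-concave, then \eqref{vv} implies a \emph{weighted norm inequality}
\begin{equation}\label{wn}
 \int|Tx|^r\,w\,d\nu\le\varphi(|x|^r),
\end{equation}
where the positive functional $\varphi$ is controlled by the norm of $X$, and the
weight $w$ controls the norm of $Y$.

Both restrictions have been relaxed since, in special situations. For $p<q$ there
is a satisfactory theory when the lattice structure is used on one side only:
the factorization theorems of Nikishin \cite{Ni} and Pisier \cite{Pi} through
$L_{p,\infty}$ and $L_{q,1}$, their quasi Banach versions \cite{KM}, and the
recent study \cite{GLTT}. For factorization through Orlicz spaces see \cite{MS}.
Linear operators satisfying the two-sided inequality \eqref{vv} go back to
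Bukhvalov and are called $(q,p)$-regular. S\'anchez P\'erez and Tradacete
\cite{ST1} describe them by tensor norms and factor some of them through
operators between Lebesgue spaces which are again regular; for $p=q$ see also
\cite{ST2}. Convexity and concavity were removed by Kalton, Lorist and Weis
\cite[Chapter~2]{KLW} for $p=q=2$ and families of linear operators on one order
continuous Banach function space. They obtain a single weight, which is adapted
to two given test functions. We adopt this use of test functions.

Our purpose is to characterize \eqref{vv} in the whole range of exponents and for
all $X$ and $Y$. Let $T$ be sublinear and $q<\infty$. We show that \eqref{vv}
holds for some $c$ if and only if there is a $c'$ with this property: for all
$F\in X_+$ and $G\in Y_+$ with $\|G\|_Y>c'\|F\|_X$ there are a positive
functional $\varphi$ of norm at most one on $L_\infty(\mu)$ and a probability
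density $w$ such that
\begin{equation}\label{mod}
 \int\min\Big(\frac{|Tx|}{G},1\Big)^q w\,d\nu\le
 \varphi\Big(\Big(\frac{|x|}{F}\Big)^p\Big)\qquad\text{whenever }|x|\le F .
\end{equation}
This is a special case of Theorem~\ref{main}, which covers $q=\infty$, arbitrary
Orlicz sequence norms, and homogeneous operators. On the diagonal no constant is
lost, and Corollary~\ref{diag} contains Defant's theorem with its constants. In
Section~4 we convert \eqref{mod} into Lorentz space estimates and factorization
theorems for linear operators. We know of no earlier characterization of the
two-sided inequality \eqref{vv} for $p<q$ by scalar weighted inequalities.

All function spaces are real and all measures are $\sigma$-finite. We write
$[h>0]$ for level sets and $I_F$ for the ideal generated by a function $F$. We
put $0/0=0\cdot\infty=0$ and $u/0=\infty$ for $u>0$. For Banach lattices we refer
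to \cite{LT}.

\section{Quasi K\"othe function spaces and Orlicz sequence norms}

As in \cite{De}, a \emph{quasi K\"othe function space} $X(\mu)$ is an ideal of
$L_0(\mu)$ with full support and a monotone quasi norm such that
\begin{itemize}
\item[(F)] $0\le x_n\uparrow x\in X$ implies $\|x_n\|_X\to\|x\|_X$;
\item[(T)] for some $t>0$, $\;\|(|x|^t+|y|^t)^{1/t}\|_X^t\le\|x\|_X^t+\|y\|_X^t$
for all $x,y\in X$.
\end{itemize}
The best constants in
\[
 \big\|({\textstyle\sum}|x_k|^r)^{1/r}\big\|\le M({\textstyle\sum}\|x_k\|^r)^{1/r}
 \quad\text{and}\quad
 ({\textstyle\sum}\|x_k\|^r)^{1/r}\le M\big\|({\textstyle\sum}|x_k|^r)^{1/r}\big\|
\]
are denoted by $M^{(r)}(X)$ and $M_{(r)}(X)$. If they are finite, $X$ is
$r$-convex or $r$-concave, respectively. By \cite[Lemma~4]{De}, $M^{(r)}(X)$
increases with $r$; in particular the exponent in (T) may be decreased at will.
The space is $\sigma$-order continuous if $x_n\downarrow0$ implies
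$\|x_n\|_X\to0$.

\begin{lemma}\label{basic}
Let $F\in X(\mu)_+$, and let $\Pb$ be a probability measure equivalent to $\mu$.
\begin{itemize}
\item[\rm(1)] $\inf\{\|F1_B\|_X:\Pb(B)\ge1-\delta\}\to\|F\|_X$ as $\delta\to0$.
\item[\rm(2)] If $X$ is $\sigma$-order continuous, then for each $n$
\[
 \sup\big\{\|Fa^{1/t}\|_X:0\le a\le n,\ {\textstyle\int}a\,d\Pb\le\delta\big\}\to0
 \quad\text{as }\delta\to0 .
\]
\item[\rm(3)] If $0\le Z(z,\omega)\le F(\omega)$ is jointly measurable and $z$
runs through a probability space, then
$\|(\E_z Z^t)^{1/t}\|_X\le\sup_z\|Z(z,\cdot)\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $\Pb(B_m)\ge1-2^{-m}$, then $\bigcap_{j\ge m}B_j$ increases to a set of
full measure; apply (F). (2) If $0\le a_m\le n$ and $\int a_m\,d\Pb\le2^{-m}$,
then $\sup_{j\ge m}a_j\downarrow0$. (3) The strong law of large numbers and
Fubini's theorem give points $z_i$ such that
$S_N=(\frac1N\sum_{i\le N}Z(z_i,\cdot)^t)^{1/t}$ converges a.e.\ to
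$(\E Z^t)^{1/t}$. Apply (T) to $S_N$ and (F) to $\inf_{M\ge N}S_M$.
\end{proof}

By an \emph{Orlicz function} we mean a non-decreasing
$\Phi:[0,\infty]\to[0,\infty]$ with $\Phi(0)=0$, which is neither identically $0$
nor identically $\infty$ on $(0,\infty)$, and which for some $t>0$ satisfies
\begin{equation}\label{type}
 \Phi(\theta u)\le\theta^t\Phi(u)\qquad(0<\theta\le1).
\end{equation}
Convexity is not required. We put
\[
 \|(u_k)\|_\Phi=\inf\big\{h>0:{\textstyle\sum_k}\Phi(|u_k|/h)\le1\big\},
 \qquad \wh\Phi=\min(\Phi,1).
\]
For fixed length, $\|(u_k)\|_\Phi$ is equivalent to $\max|u_k|$. The functions
$\Phi_q(u)=u^q$ and $\Phi_\infty=\infty\cdot1_{(1,\infty]}$ give the norms of
$\ell_q$ and $\ell_\infty$. From now on $t\le1$ denotes an exponent which is
admissible in (T) and \eqref{type} for all spaces and Orlicz functions under
consideration.

\section{Weighted inequalities for cones of pairs of functions}

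Call a set $\cL\subset L_0(\nu)_+$ \emph{open from below} if
$0\le B_n\uparrow B\in\cL$ implies $B_n\in\cL$ for large $n$. All our weights
come from the following separation theorem, which involves no norms.

\begin{theo}\label{sep}
Let $\cC\subset L_0(\mu)_+\times L_0(\nu)_+$ be a convex cone, and let
$\cK\subset L_0(\mu)_+$ and $\cL\subset L_0(\nu)_+$ be non-empty convex sets,
with $\cL$ open from below. Suppose that there are no $(a,b)\in\cC$, $A\in\cK$
and $B\in\cL$ with $a\le A$ and $b\ge B$. Then there are a positive linear
functional $\varphi$ on the ideal $I_\cK$ generated by $\cK$ and a measurable
$w$ with values in $[0,\infty]$ such that $\varphi\le1$ on $\cK$,
$\int Bw\,d\nu\ge1$ for $B\in\cL$, and
\[
 \int bw\,d\nu\le\varphi(a)\qquad\text{for all $(a,b)\in\cC$ with $a\in I_\cK$.}
\]
\end{theo}

\begin{proof}
We use the following fact twice. If $\rho$ is a lattice seminorm and $S$ is a
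convex set of positive elements on which $\rho\ge1$, then some positive linear
functional $\ell\le\rho$ satisfies $\ell\ge1$ on $S$. (Separate $S$ from the open
unit ball and take the modulus of the separating functional.)

Let $D$ consist of all $h$ such that $|h|\le b$ for some $(a,b)\in\cC$ and some
$A\in\cK$ with $a\le A$. This set is convex, solid and disjoint from $\cL$. Its
gauge is a lattice seminorm on the ideal $J=\bigcup_n nD$. Hence there is a
positive $\ell$ on $J$ with $\ell\le1$ on $D$ and $\ell\ge1$ on $\cL\cap J$. The
$\sigma$-order continuous component of $\ell$ is given on $J_+$ by
\[
 \ell_c(h)=\inf\{\sup\nolimits_n\ell(h_n):0\le h_n\uparrow h\}
\]
(see \cite[Section~1.4]{AB}). Since $\cL$ is open from below, $\ell_c\ge1$ on
$\cL\cap J$. By the Radon--Nikodym theorem, $\ell_c(h)=\int hw\,d\nu$ with a
function $w\ge0$ on the support of $J$. Put $w=\infty$ outside this support. If
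$B\in\cL$ does not vanish outside the support, then $\int Bw\,d\nu=\infty$.
Otherwise $B$ is an increasing limit of elements of $J_+$, which eventually lie
in $\cL$. In both cases $\int Bw\,d\nu\ge1$.

Let $\rho$ be the gauge of the solid hull of $\cK$. As $\ell_c\le1$ on $D$,
homogeneity gives $\int bw\,d\nu\le\rho(a)$ for $(a,b)\in\cC$ with $a\in I_\cK$.
Thus $\rho\ge1$ on the convex set of those $a\in I_\cK$ which occur in a pair
$(a,b)\in\cC$ with $\int bw\,d\nu\ge1$. Take a positive $\varphi\le\rho$ with
$\varphi\ge1$ on this set, and use homogeneity once more.
\end{proof}

We keep the framework of \cite{De}. A \emph{homogeneous operator} is a map
$T:U\to V$ together with representations $\phi:U\to X(\mu)$ and
$\psi:V\to Y(\nu)$, where $U$ and $V$ carry a multiplication by non-negative
scalars which all three maps respect. Only the functions
\[
 f_x=|\phi(x)|\in X,\qquad g_x=|\psi(Tx)|\in Y\qquad(x\in U)
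\]
will matter. Applying Theorem~\ref{sep} to the cone of all pairs
$(\sum f_{x_k}^r,\sum g_{x_k}^r)$ we obtain

\begin{cor}\label{diag}
Let $0<r<\infty$, let $X$ and $Y$ be arbitrary quasi K\"othe function spaces, and
suppose that
\[
 \|({\textstyle\sum}g_{x_k}^r)^{1/r}\|_Y\le\|({\textstyle\sum}f_{x_k}^r)^{1/r}\|_X
\]
for all finite families in $U$. Let $\cK,\cL$ be non-empty convex sets of
non-negative functions, $\cL$ open from below, with
$\|A^{1/r}\|_X\le1<\|B^{1/r}\|_Y$ for $A\in\cK$, $B\in\cL$. Then there are
$\varphi$ and $w$ with $\varphi\le1$ on $\cK$, $\int Bw\,d\nu\ge1$ on $\cL$, and
$\int g_x^rw\,d\nu\le\varphi(f_x^r)$ whenever $f_x^r\in I_\cK$.
\end{cor}

If $X$ is $r$-convex and $Y$ is $r$-concave, we may take the sets
\begin{align*}
 \cK_r(X)&=\operatorname{conv}\{|x|^r:\|x\|_X\le1/M^{(r)}(X)\},\\
 \cL_r(Y)&=\big\{{\textstyle\sum_{i\le n}}|y_i|^r:
     {\textstyle\sum_{i\le n}}\|y_i\|_Y^r>M_{(r)}(Y)^r\big\}.
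\end{align*}
The second one is open from below: given $B_m\uparrow B=\sum|y_i|^r$, apply (F)
to $|y_i|(B_m/B)^{1/r}$. The resulting $\varphi$ and $w$ satisfy
\begin{equation}\label{glob}
 \varphi(|x|^r)^{1/r}\le M^{(r)}(X)\|x\|_X,\qquad
 \|y\|_Y\le M_{(r)}(Y)\|y\|_{L_r(w)}
\end{equation}
for $x\in X$ and $y\in Y$. If $X$ is $\sigma$-order continuous, then so is
$\varphi$, and hence it is given by a function. This is \cite[Theorem~2]{De},
with the weight $\omega_2=1/w$.

Without geometric assumptions we let $\cL$ be a neighbourhood of a single
function. For $0\ne G\in Y_+$, a \emph{pair for $G$} consists of a positive
functional $\varphi$ on $L_\infty(\mu)$ with $\varphi(1)\le1$ and a probability
density $w$ on $[G>0]$ with respect to $\nu$. Integrals against such a $w$ are
taken over $[G>0]$.

\begin{lemma}\label{loc}
Let $G\in Y_+$, let $\cA$ be a subset of
$L_\infty(\mu)_+\times L_0(\nu|_{[G>0]})_+$, and let $\cK\subset L_\infty(\mu)_+$
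be convex with $1\in\cK$. Suppose that there are $\eta>0$ and
$0\le\gamma<\|G\|_Y$ such that
\[
 \big\|G\,1_{[\sum\lambda_kb_k\ge1]}\big\|_Y\le\gamma
\]
whenever $\lambda_k\ge0$, $(a_k,b_k)\in\cA$ and $\sum\lambda_ka_k\le(1+\eta)A$
for some $A\in\cK$. Then some pair $(\varphi,w)$ for $G$ satisfies $\varphi\le1$
on $\cK$ and $\int bw\,d\nu\le\varphi(a)$ for all $(a,b)\in\cA$.
\end{lemma}

\begin{proof}
Restrict $Y$ to $[G>0]$, and let $\Pb$ be a probability measure equivalent to
$\nu$ there. By Lemma~\ref{basic}\,(1) there is a $\delta\in(0,1)$ with
$(1-\delta)^{-1}\le1+\eta$ such that $\|G1_E\|_Y>\gamma$ whenever
$\Pb(E)\ge1-\delta$. The set
\[
 \cL=\big\{B\ge0:{\textstyle\int}\min(B,1)\,d\Pb>1-\delta^2\big\}
\]
is convex and open from below, and $\Pb[B\ge1-\delta]\ge1-\delta$ for $B\in\cL$.
If $\sum\lambda_ka_k\le A\in\cK$ and $\sum\lambda_kb_k\ge B\in\cL$, then the
coefficients $\lambda_k/(1-\delta)$ violate the assumption. So Theorem~\ref{sep}
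applies to the convex cone generated by $\cA$. Since $1\in\cL$, we have
$\int w\,d\nu\ge1$, and we decrease $w$ to a probability density.
\end{proof}

\section{Vector-valued norm inequalities and weighted modular inequalities}

We call a homogeneous operator \emph{sublinear} if $U$ is a module over the real
simple functions $h$ on the measure space of $X$, and
\[
 f_{hx}=|h|f_x,\qquad g_{x+y}\le g_x+g_y,\qquad g_{-x}=g_x .
\]
Examples are linear operators, maximal operators and square functions on
$X(\mu)$, and linear operators $X(\mu,E_1)\to Y(\nu,E_2)$ for normed spaces
$E_1,E_2$. Here is our main result.

\begin{theo}\label{main}
Let $T$ be a homogeneous operator represented in quasi K\"othe function spaces
$X(\mu)$ and $Y(\nu)$, and let $\Phi,\Psi$ be Orlicz functions. Assume one of the
following conditions:
\begin{itemize}
\item[\rm(a)] $\Phi(u)=\Psi(u)=u^r$ for some $0<r<\infty$;
\item[\rm(b)] $X$ is $s$-concave for some $s<\infty$;
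\item[\rm(c)] $T$ is sublinear.
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[\rm(1)] There is a $c_1$ such that for all $x_1,\dots,x_n\in U$
\[
 \big\|\,\|(g_{x_k})_k\|_\Phi\big\|_Y\le c_1\big\|\,\|(f_{x_k})_k\|_\Psi\big\|_X .
\]
\item[\rm(2)] There is a $c_2$ such that for all $F\in X_+$ and $G\in Y_+$ with
$\|G\|_Y>c_2\|F\|_X$ some pair $(\varphi,w)$ for $G$ satisfies
\begin{equation}\label{modular}
 \int\wh\Phi(g_x/G)\,w\,d\nu\le\varphi\big(\Psi(f_x/F)\big)
 \qquad\text{whenever }\Psi(f_x/F)\le1 .
\end{equation}
\end{itemize}
The best constants satisfy $c_1\le c_2\le Cc_1$. Here $C=1$ in case {\rm(a)},
$C$ depends only on $s$, $t$ and $M_{(s)}(X)$ in case {\rm(b)}, and
$C=2e^5(6/t)^{1/t}$ in case {\rm(c)}. If $X$ is $\sigma$-order continuous, then
$\varphi$ can be chosen to be a function in $L_1(\mu)$.
\end{theo}

In case (a) we can apply \eqref{modular} to $\varepsilon x$ and let
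$\varepsilon\to0$. This removes the truncation and gives
$\int(g_x/G)^rw\,d\nu\le\varphi((f_x/F)^r)$ for all $x$ with $f_x\in I_F$. We
have not tried to optimize $C$ in the other two cases.

Let us explain the difficulty first. Separation needs the vector-valued
inequality for families in which $x_k$ is counted with a fractional multiplicity
$\lambda_k$. In case (a) one absorbs $\lambda_k^{1/r}$ into $x_k$, but off the
diagonal this is impossible. Instead we select $x_k$ at random with probability
$\lambda_k$, as in the inequalities of Rosenthal type in \cite{JS}. If $X$ has no
finite concavity, as for $X=L_\infty$, the selected functions may overlap too
much and have to be damped where they do. (Such a step is known as contention
resolution in combinatorial optimization \cite{CVZ}.) We damp by outer functions
\emph{of the random parameter}, so that Jensen's inequality for analytic
functions prevents any loss on the side of $Y$. The model for this is the
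analytic truncation of Bourgain \cite{Bo}.

\begin{lemma}\label{round}
In the situation of Theorem~\ref{main}, suppose that {\rm(1)} holds with $c_1=1$.
Let $F\in X_+$, $x_1,\dots,x_n\in U$ and $\lambda_k\ge0$ be such that the
functions $a_k=\Psi(f_{x_k}/F)$ satisfy $a_k\le1$ and $\sum\lambda_ka_k\le1$.
Then there is an $H\in Y_+$ with $\|H\|_Y\le C\|F\|_X$ such that for almost all
$\omega$
\[
 \sum_k\lambda_k\wh\Phi\big(g_{x_k}(\omega)/h\big)<1\qquad\text{for all }h>H(\omega).
\]
\end{lemma}

\begin{proof}
Write $f_k=f_{x_k}$ and $g_k=g_{x_k}$. In case (a) take
$H=(\sum\lambda_kg_k^r)^{1/r}$ and apply (1) to the vectors $\lambda_k^{1/r}x_k$.

In the other cases we may assume that $0<\lambda_k\le1$, by repeating vectors.
Let $z=(z_1,\dots,z_n)$ be uniformly distributed on the torus $\T^n$. Choose arcs
$\Gamma_k\subset\T$ of normalized length $\lambda_k$, and put
$\xi_k=1_{\Gamma_k}(z_k)$. We shall construct measurable functions
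$\tilde g_k(z,\omega)\ge0$, where $\tilde g_k$ does not depend on $z_k$, such
that
\begin{equation}\label{two}
 \E\log\tilde g_k(\cdot,\omega)\ge\log g_k(\omega),\qquad
 \|(\E Z^t)^{1/t}\|_Y\le C_0\|F\|_X,
\end{equation}
where $Z=\|(\xi_k\tilde g_k)_k\|_\Phi$.

\medskip\noindent\emph{Step 1: \eqref{two} suffices, with
$H=(3\,\E Z^t)^{1/t}$ and $C=3^{1/t}C_0$.}
Fix $\omega$ and $h>0$ with $\sum\lambda_k\wh\Phi(g_k/h)\ge1$. We have to show
that $h\le H(\omega)$. Choose numbers $0\le b_k\le\wh\Phi(g_k/h)$ with
$\sum\lambda_kb_k=1$. In this step the sums run over the indices with $b_k>0$.
For these $g_k>0$, and we put $y_k=\tilde g_k/g_k$.

Let $Z'>Z$ and $\theta_k=y_kh/Z'$. If $\theta_k\ge1$, then
$\theta_k^tb_k\le\Phi(\tilde g_k/Z')$ by \eqref{type}. If $\theta_k<1$, then
$\theta_k^tb_k\le b_k$. As $\sum\xi_k\Phi(\tilde g_k/Z')\le1$, we get
$\sum\xi_k\theta_k^tb_k\le1+\sum\xi_kb_k$. Letting $Z'\downarrow Z$ and using
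$b_k\le1$,
\[
 Z^t\ge h^t\sum_k\xi_kb_k\,\frac{y_k^t}{2+B_k},\qquad B_k=\sum_{j\ne k}\xi_jb_j .
\]
The variable $\xi_k$ is independent of $(y_k,B_k)$. Moreover $\E\log y_k\ge0$ and
$\E B_k\le1$, so
\[
 \E\frac{y_k^t}{2+B_k}\ge\exp\big(t\,\E\log y_k-\E\log(2+B_k)\big)\ge\frac13 .
\]
Hence $\E Z^t\ge\frac13h^t\sum\lambda_kb_k=\frac13h^t$.

\medskip\noindent\emph{Step 2: case {\rm(b)}.}
We may assume $t\le s$. Take $\tilde g_k=g_k$ and $A=\max(1,\sum\xi_ka_k)$. By
\eqref{type}, $\|(\xi_kf_k)\|_\Psi\le FA^{1/t}$. Pointwise we have
\[
 \E\exp\Big(\sum\xi_ka_k\Big)\le\exp\Big((e-1)\sum\lambda_ka_k\Big)\le e^2,
\]
so $\E A^{s/t}\le\kappa$ with a constant $\kappa$ depending only on $s/t$. All
averages over $z$ are finite sums here. Therefore (T), (1) and $s$-concavity give
\[
 \|(\E Z^t)^{1/t}\|_Y\le(\E\|Z\|_Y^s)^{1/s}\le(\E\|FA^{1/t}\|_X^s)^{1/s}
 \le M_{(s)}(X)\,\kappa^{1/s}\|F\|_X .
\]

\medskip\noindent\emph{Step 3: case {\rm(c)}.}
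Choose simple functions $a_k'$ with $a_k\le a_k'\le1$ and
$\sum\lambda_ka_k'\le2$. Choose real trigonometric polynomials
$\eta_k\ge1_{\Gamma_k}$ with mean $\int\eta_k\le2\lambda_k$. Let $P_k$ be the
analytic polynomial with $P_k(0)=0$ and $\re P_k=\eta_k-\int\eta_k$ on $\T$.
Define complex simple functions
\[
 m_k(z)=\exp\Big(-\sum_{j\ne k}P_j(z_j)\,a_j'\Big).
\]
For $z\in\T^n$ and $A=\sum_j\xi_ja_j'$ we have
$\log|m_k|\le-(A-1)+4=5-A$. Put $C_1=e^5(2/t)^{1/t}$. By \eqref{type},
\[
 \sum_k\xi_k\Psi\Big(\frac{|m_k|f_k}{C_1F}\Big)\le\frac t2\,e^{-tA}A\le\frac12 .
\]
So the $\Psi$-norm of the $f$'s belonging to the $2n$ vectors
\begin{equation}\label{vec}
 \xi_k(\re m_k)\,x_k,\qquad \xi_k(\im m_k)\,x_k\qquad(1\le k\le n)
\end{equation}
is pointwise at most $C_1F$.

Let $(E_l)$ be a finite partition such that all $a_j'$ are constant on each
$E_l$, and let $S$ be the real span of the $1_{E_l}$. There are seminorms
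$N_{k,\omega}$ on $S$, measurable in $\omega$, such that for each $h\in S$ we
have $N_{k,\omega}(h)=g_{hx_k}(\omega)$ a.e. Indeed, choose representatives for
the countably many $h$ with rational values, discard a null set, and extend by
continuity, using
$|g_{hx_k}-g_{h'x_k}|\le\|h-h'\|_\infty\sum_lg_{1_{E_l}x_k}$. Extend
$N_{k,\omega}$ to a complex seminorm on $S+iS$ by
$N_{k,\omega}(m)=\max_{|\zeta|=1}N_{k,\omega}(\re\zeta m)$, and put
\[
 \tilde g_k(z,\omega)=N_{k,\omega}(m_k(z)).
\]
The map $z\mapsto m_k(z)$ is entire, does not depend on $z_k$, and has
$m_k(0)=1$. Take a complex linear functional $\ell$ on $S+iS$ with
$|\ell|\le N_{k,\omega}$ and $\ell(1)=N_{k,\omega}(1)=g_k(\omega)$. Jensen's
inequality for the analytic function $\ell(m_k(z))$ gives the first part of
\eqref{two}.

Finally, $\tilde g_k\le2\max(g_{(\re m_k)x_k},g_{(\im m_k)x_k})$. Hence $Z$ is at
most twice the $\Phi$-norm of the $g$'s belonging to the vectors \eqref{vec}, and
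(1) yields $\|Z(z,\cdot)\|_Y\le2C_1\|F\|_X$ for every $z$. As $|m_k|\le e^5$, the
function $Z$ is dominated by a fixed multiple of
$\sum_{k,l}g_{1_{E_l}x_k}\in Y$. Lemma~\ref{basic}\,(3) gives the second part of
\eqref{two} with $C_0=2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1)$\Rightarrow$(2). We may assume that $c_1=1$. Let $\|G\|_Y>C\|F\|_X$, and let
$\cA$ consist of the pairs $(\Psi(f_x/F),\wh\Phi(g_x/G))$ with
$\Psi(f_x/F)\le1$. Suppose that $\sum\lambda_ka_k\le(1+\eta)A$ for pairs
$(a_k,b_k)\in\cA$ and a bounded function $A\ge1$. By \eqref{type},
Lemma~\ref{round} applies with $F((1+\eta)A)^{1/t}$ in place of $F$. Since
$G\le H$ on $[\sum\lambda_kb_k\ge1]$, we obtain
\begin{equation}\label{est}
 \big\|G1_{[\sum\lambda_kb_k\ge1]}\big\|_Y\le C(1+\eta)^{1/t}\|FA^{1/t}\|_X .
\end{equation}
Lemma~\ref{loc} with $\cK=\{1\}$ and small $\eta$ now gives \eqref{modular}.

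If $X$ is $\sigma$-order continuous, fix a probability measure $\Pb$ equivalent
to $\mu$ and use instead the convex set $\cK$ of all finite sums
\[
 A=1+\sum_nA_n,\qquad 0\le A_n\le n,\quad\int A_n\,d\Pb\le\delta_n .
\]
Given $\varepsilon>0$, Lemma~\ref{basic}\,(2) and (T) allow us to choose the
$\delta_n>0$ so that $\|FA^{1/t}\|_X^t\le\|F\|_X^t+\varepsilon$ on $\cK$. For
small $\varepsilon$ and $\eta$, \eqref{est} shows that Lemma~\ref{loc} still
applies. If $\Pb(E)\le\delta_n/n$, then $1+n1_E\in\cK$, so $\varphi(1_E)\le1/n$.
Thus $\varphi$ is absolutely continuous.

(2)$\Rightarrow$(1). Put $F_0=\|(f_{x_k})\|_\Psi$ and $G_0=\|(g_{x_k})\|_\Phi$,
and suppose that $\|G_0\|_Y>c_2\|F_0\|_X$. For some $\theta<1$ we can apply (2)
to $F=\theta^{-2}F_0$ and $G=\theta G_0$. We have
$\sum\Psi(f_{x_k}/F)\le\theta^t$, while $\sum\wh\Phi(g_{x_k}/G)\ge1$ on $[G>0]$.
Summing \eqref{modular} over $k$ gives $1\le\theta^t$, a contradiction.
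\end{proof}

\begin{rem}\label{const}
A constant factor $M\ge1$ on the right of \eqref{modular} is harmless, since it
disappears when $F$ is replaced by $M^{1/t}F$. The dependence of the weights on
$F$ and $G$, however, cannot be avoided. The identity on any space $X$ satisfies
\eqref{vv} with $p=q=r$, but \eqref{wn} together with estimates of the form
\eqref{glob} would make $X$ both $r$-convex and $r$-concave.
\end{rem}

\begin{rem}
For general homogeneous operators, condition (b) is the exact one.
\emph{Let $X$ be complete and not $s$-concave for any $s<\infty$, let
$Y=L_1[0,1]$, and let $\Psi=\Phi_p$, $\Phi=\Phi_q$ with $p<q\le\infty$. Then no
estimate $c_2\le Cc_1$ holds for all homogeneous operators.}

To see this, let $S$ run through the $m$-element subsets of $\{1,\dots,N\}$,
where $m<N$. By \cite[1.f.7 and 1.f.12]{LT}, applied to the Banach lattice
$\{x:|x|^{1/t}\in X\}$, there are disjoint $e_S\in X_+$ with $\|e_S\|\ge1$ and
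$\|\sum e_S\|\le2$. Divide $[0,1]$ into intervals $J_S$ of equal length. Put
$f_i=\sum_{S\ni i}e_S$ and $g_i=\sum_{S\ni i}1_{J_S}$, and define
$T(\lambda f_i)=\lambda g_i$ on the union of the rays through the $f_i$.

Given vectors $\lambda_kf_{i_k}$, let $\beta_i=\sum_{k:\,i_k=i}\lambda_k^p$, and
let $S_0$ attain $\sigma=\max_S\sum_{i\in S}\beta_i$. Then
$\|(\sum_k(\lambda_kf_{i_k})^p)^{1/p}\|_X\ge\sigma^{1/p}$, and
$\beta_i\le\sigma/m$ for $i\notin S_0$. On $J_S$ the $\ell_q$-norm of the images
is at most $\|(\beta_i^{1/p})_{i\in S}\|_q$. This is always at most
$\sigma^{1/p}$, and it is at most $m^{1/q-1/p}\sigma^{1/p}$ if
$S\cap S_0=\emptyset$. The proportion of sets $S$ which meet $S_0$ is at most
$m^2/N$. Hence $c_1\le m^{1/q-1/p}+m^2/N$, which can be made arbitrarily small.

On the other hand, for $F=2\sum e_S$ and $G=1/2$, summing \eqref{modular} over
$x=f_1,\dots,f_N$ would give $m\le2^{-p}m$. So $c_2\ge1/8$.
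\end{rem}

\section{Variants for linear operators between quasi Banach function spaces}

From now on $X$ and $Y$ are complete. We write $R_{q,p}$ for the class of linear
operators $T:X\to Y$ which satisfy \eqref{vv} for some $c$. By Kalton's extension
\cite[Theorem~3.3]{Ka} of the Grothendieck--Krivine theorem
\cite[1.f.14]{LT}, every bounded linear operator from a quasi Banach lattice into
a quasi Banach lattice which is $t$-convex for some $t>0$ belongs to $R_{2,2}$.
Thus $R_{q,p}$ contains all bounded operators if $p\le2\le q$. The case
$p=q<\infty$ was treated above, and the ranges $p<q<2$ and $2<p<q$ remain. In
this section the letter $C$ denotes constants which do not depend on the
functions involved, and $q_*=\min(1,q)$.

\subsection{Pisier's domination theorem revisited}

Let $T$ be a linear operator from $L_\infty(\mu)$ into a Banach space with
$(\sum\|Tx_k\|^q)^{1/q}\le\|(\sum|x_k|^p)^{1/p}\|_\infty$, where $p<q<\infty$.
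Take $Y=\mathbb R$, $g_x=\|Tx\|$, $F=1$, and a large constant $G$. Then
Theorem~\ref{main}\,(c) gives Pisier's inequality \cite{Pi}
\[
 \|Tx\|^q\le C\,\|x\|_\infty^{q-p}\,\varphi(|x|^p).
\]
It implies Maurey's result that for $p<q$ the class of $(q,p)$-concave operators
does not depend on $p$ (see \cite[Chapter~16]{DJT}). We now prove the
corresponding statements with a lattice on each side.

\subsection{Restricted and weak type inequalities for $(q,p)$-regular operators}

\begin{theo}\label{lin}
Let $T:X\to Y$ be bounded and linear, and let $0<p<q\le\infty$.
\begin{itemize}
\item[\rm(1)] Let $q<2$. Then $T\in R_{q,p}$ if and only if there is a $c$ such
that for all $F\in X_+$, $G\in Y_+$ with $\|G\|_Y>c\|F\|_X$ some pair for $G$
satisfies
\begin{equation}\label{restr}
 \int|Tx/G|^qw\,d\nu\le\varphi(1_E)\qquad\text{whenever }|x|\le F1_E .
\end{equation}
In particular, $R_{q,p}$ does not depend on $p<q$. It is contained in $R_{r,r}$
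for $q<r\le2$, and it equals $R_{q,q}$ if $q\le1$.
\item[\rm(2)] Let $p>2$. Then the same characterization holds with \eqref{restr}
replaced by
\begin{equation}\label{weak}
 \int_{[|Tx|>G]}w\,d\nu\le\varphi(|x/F|^p)\qquad\text{for all }x\in I_F .
\end{equation}
In particular, $R_{q,p}$ does not depend on $q>p$. It is contained in $R_{r,r}$
for $2\le r<p$.
\end{itemize}
\end{theo}

\begin{proof}
Let $T\in R_{q,p}$. We first show that, if $c$ is large and
$\|G\|_Y>c\|F\|_X$, a single pair for $G$ satisfies both
\begin{align}
 \int\wh\Phi_q(|Tx|/G)\,w\,d\nu&\le\varphi(|x/F|^p) &&(|x|\le F),\label{s1}\\
 \int|Tx/G|^2\,w\,d\nu&\le\varphi(|x/F|^2) &&(x\in I_F).\label{s2}
\end{align}
Let $\cA$ consist of the pairs of integrands of both kinds. Suppose that
$\sum\lambda_ka_k\le2$, and split $\sum\lambda_kb_k=\Sigma_1+\Sigma_2$ according
to the two kinds. Lemma~\ref{round}, applied to $2\lambda_k$ and $4^{1/p}F$,
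gives an $H_1$ with $\|H_1\|_Y\le C\|F\|_X$ such that $\Sigma_1<1/2$ on
$[G>H_1]$. Let $H_2=(2\sum\lambda_k|Tx_k|^2)^{1/2}$, summed over the terms of the
second kind. Then $\Sigma_2<1/2$ on $[G>H_2]$, and $\|H_2\|_Y\le C\|F\|_X$
because $T\in R_{2,2}$. Hence
$G1_{[\Sigma_1+\Sigma_2\ge1]}\le\max(H_1,H_2)$, and Lemma~\ref{loc} applies with
$\cK=\{1\}$ and $\eta=1$.

For $x\in I_F$ we write $x'=x1_{[|x|\le F]}$ and $x''=x-x'$.

(1) Since $u^q\le\wh\Phi_q(u)+u^2$ and $p<2$, adding \eqref{s1} and \eqref{s2}
gives $\int|Tx/G|^qw\,d\nu\le2\varphi(|x/F|^p)$ for $|x|\le F$. This is
\eqref{restr} for $2^{1/q}G$.

Conversely, assume \eqref{restr}. For $x\in I_F$ let
$E_j=[2^{j-1}<|x/F|\le2^j]$; these sets are null for large $j$. We have
\begin{equation}\label{dyad}
 \|Tx/G\|_{L_q(w)}^{q_*}\le\sum_{j\in\mathbb Z}\big(2^j\varphi(1_{E_j})^{1/q}\big)^{q_*},
\end{equation}
because the part of $x$ on $[|x|\le2^{-J}F]$ contributes at most $2^{-Jq_*}$.
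Take any $p<q<s$. Then
\[
 \varphi(1_{E_j})\le\min(2^{-(j-1)p},2^{-(j-1)s})\,\varphi(|x/F|^p+|x/F|^s),
\]
and summing two geometric series yields
\begin{equation}\label{ps}
 \int|Tx/G|^qw\,d\nu\le C\varphi(|x/F|^p+|x/F|^s)\qquad(x\in I_F).
\end{equation}
For $|x|\le F$ the right side is at most $2C\varphi(|x/F|^p)$. So $T\in R_{q,p}$
by Theorem~\ref{main} and Remark~\ref{const}. If $q\le1$, then the right side of
\eqref{dyad} is at most $2^q\varphi(|x/F|^q)$, and in the same way
$T\in R_{q,q}$.

(2) Applying \eqref{s1} to $x'$ and \eqref{s2} to $x''$ we get
\begin{equation}\label{min}
 \int_{[|Tx|>2G]}w\,d\nu\le C\varphi\big(\min(|x/F|^2,|x/F|^s)\big)
 \qquad(x\in I_F)
\end{equation}
with $s=p$ and $C=1$. This implies \eqref{weak} for $2G$. Conversely,
\eqref{weak} is \eqref{modular} for $q=\infty$. For $p<q<\infty$ we apply it to
$x/u$, $0<u<1$, and integrate against $qu^{q-1}\,du$. This gives
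\[
 \int\wh\Phi_q(|Tx|/G)\,w\,d\nu\le\frac q{q-p}\,\varphi(|x/F|^p),
\]
and so $T\in R_{q,p}$.

It remains to prove the inclusions in $R_{r,r}$ for $r\ne2$, which we do by the
Marcinkiewicz argument. In case (1), choose $q<s<r<2$. The pair satisfying
\eqref{s1} and \eqref{s2} also satisfies \eqref{ps}. Applying \eqref{s2} to $x'$
and \eqref{ps} to $x''$ gives \eqref{min} again. Thus in both cases \eqref{min}
holds with $r$ strictly between $2$ and $s$. Apply it to $2^{-j}x$, multiply by
$2^{jr}$, and sum over $j\in\mathbb Z$. We obtain
$\int|Tx/G|^rw\,d\nu\le C\varphi(|x/F|^r)$, whence $T\in R_{r,r}$.
\end{proof}

\subsection{Factorization through Lorentz spaces}

Under convexity and concavity assumptions the test functions can be eliminated,
just as on the diagonal.

\begin{theo}\label{fact}
Let $X(\mu)$ be $\sigma$-order continuous, and let $T:X(\mu)\to Y(\nu)$ be
linear. Below, $R$ is a bounded linear operator and $M,M'$ are bounded positive
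multiplication operators.
\begin{itemize}
\item[\rm(1)] Let $0<p<q<2$, let $X$ be $s$-convex for some $s>q$, and let $Y$ be
$q$-concave. Then $T\in R_{q,p}$ if and only if, for some measure $\alpha\ll\mu$,
it factors as
\[
 X\xrightarrow{\ M\ }L_{q,q_*}(\alpha)\xrightarrow{\ R\ }L_q(\nu)\xrightarrow{\ M'\ }Y .
\]
\item[\rm(2)] Let $2<p<q\le\infty$, let $X$ be $p$-convex, and let $Y$ be
$s$-concave for some $s<p$. Then $T\in R_{q,p}$ if and only if, for some
probability measure $\beta\ll\nu$, it factors as
\[
 X\xrightarrow{\ M\ }L_p(\mu)\xrightarrow{\ R\ }L_{p,\infty}(\beta)\xrightarrow{\ M'\ }Y .
\]
\end{itemize}
\end{theo}

\begin{proof}
The factorizations are sufficient. In (1) this is clear for $q\le1$. For $q>1$,
the space $L_{q,1}$ is $(q,1)$-concave (see \cite[Section~2]{GLTT}), so
$T\in R_{q,1}$. In (2) the inequality
$\|\max|y_k|\,\|_{p,\infty}^p\le\sum\|y_k\|_{p,\infty}^p$ gives
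$T\in R_{\infty,p}$. In both cases Theorem~\ref{lin} yields $T\in R_{q,p}$. Now
let $0\ne T\in R_{q,p}$.

(1) For $x_k\in X$ and $\lambda_k>0$ put $A_u=(\sum\lambda_k|x_k|^u)^{1/u}$ and
$B=(\sum\lambda_k|Tx_k|^q)^{1/q}$, and assume $B\ne0$. Let
$F=A_p/\|A_p\|_X+A_s/\|A_s\|_X$, so that $\|F\|_X\le2^{1/t}$. Let $G$ be the
multiple of $B$ with norm $2^{1+1/t}c$. Summing \eqref{ps} with the coefficients
$\lambda_k$ gives
\[
 \|B\|_Y^q\le C\big(\|A_p\|_X^p+\|A_s\|_X^s\big).
\]
So Theorem~\ref{sep} applies, on two disjoint copies of the measure space of $X$,
to the convex cone generated by the pairs $((|x|^p,|x|^s),|Tx|^q)$, with
$\cK=\cK_p(X)\times\cK_s(X)$ and $\cL=2C\cL_q(Y)$. As in \eqref{glob} we obtain
functions $v_1,v_2\ge0$ and $w>0$ with continuous inclusions
$X\subset L_p(v_1)\cap L_s(v_2)$ and $L_q(w)\subset Y$ (for the latter use the
completeness of $Y$), such that
\[
 \int|Tx|^qw\,d\nu\le\int|x|^pv_1\,d\mu+\int|x|^sv_2\,d\mu\qquad(x\in X).
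\]
Scaling $x$ shows that $T$ vanishes on functions supported in $[v_1=0]$ or in
$[v_2=0]$. On $[v_1v_2>0]$ put
\[
 F_0=(v_1/v_2)^{1/(s-p)},\qquad d\alpha=F_0^pv_1\,d\mu=F_0^sv_2\,d\mu,\qquad Mx=x/F_0 .
\]
Then $M$ maps $X$ boundedly into
$L_p(\alpha)\cap L_s(\alpha)\subset L_{q,q_*}(\alpha)$. Its range is an ideal
with full support, hence dense in $L_{q,q_*}(\alpha)$. If $x\in X$ and
$|x|\le F_01_E$, then $\int|Tx|^qw\,d\nu\le2\alpha(E)$. Decompose a general $x$
along the dyadic level sets of $Mx$; the series converges in $X$ by order
continuity. As in \eqref{dyad} we get
$\|Tx\|_{L_q(w)}\le C\|Mx\|_{L_{q,q_*}(\alpha)}$. So $R(Mx)=w^{1/q}Tx$ extends to
a bounded operator, and we let $M'$ be multiplication by $w^{-1/q}$. (Note that
$Tx=0$ on $[w=\infty]$.)

(2) For a finite family $(x_k)$ put $\sigma=(\sum|x_k|^p)^{1/p}$ and
$\tau=\max|Tx_k|$. If $\sigma\in I_F$, then \eqref{weak} gives
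$\int_{[\tau>uG]}w\,d\nu\le u^{-p}\varphi((\sigma/F)^p)$ for all $u>0$, and hence
\[
 \int(\tau/G)^sw\,d\nu\le1+\frac s{p-s}\,\varphi\big((\sigma/F)^p\big).
\]
Take finitely many families with associated functions $\sigma_j,\tau_j$, and
numbers $\lambda_j>0$. Let $F$ and $G$ be multiples of
$(\sum\lambda_j\sigma_j^p)^{1/p}$ and $(\sum\lambda_j\tau_j^s)^{1/s}$ with norms
$1$ and $2c$. Summing, we get
\[
 \Big\|\Big(\sum\lambda_j\tau_j^s\Big)^{1/s}\Big\|_Y^s\le
 C\Big(\sum\lambda_j+\Big\|\Big(\sum\lambda_j\sigma_j^p\Big)^{1/p}\Big\|_X^p\Big).
\]
Adjoin one atom to the measure space of $X$, and apply Theorem~\ref{sep} to the
convex cone generated by the pairs $((1,\sigma^p),\tau^s)$, with
$\cK=[0,1]\times\cK_p(X)$ and $\cL=2C\cL_s(Y)$. This gives weights with
$X\subset L_p(v)$, $L_s(w)\subset Y$ and
$\int\tau^sw\,d\nu\le1+\int\sigma^pv\,d\mu$. By homogeneity,
\[
 \big\|\max|Tx_k|\,\big\|_{L_s(w)}\le2^{1/s}\Big(\sum\|x_k\|_{L_p(v)}^p\Big)^{1/p}.
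\]
We now use the Nikishin--Pisier theorem \cite[Theorem~1.1]{Pi}. Let $0<s<p$, and
let $\mathcal H\subset L_s(\nu)$ satisfy
$\|\max|u_kh_k|\,\|_s\le C(\sum|u_k|^p)^{1/p}$ for all finite families of
$h_k\in\mathcal H$ and scalars $u_k$. Then there is a probability measure
$\beta=\Delta\,\nu$ such that every $h\in\mathcal H$ vanishes on $[\Delta=0]$ and
$\Delta^{-1/s}\mathcal H$ is bounded in $L_{p,\infty}(\beta)$. Apply this to
$\mathcal H=\{w^{1/s}Tx:x\in X,\ \|x\|_{L_p(v)}\le1\}$, and put
\[
 Mx=v^{1/p}x,\qquad R(Mx)=(w/\Delta)^{1/s}Tx,\qquad M'y=(\Delta/w)^{1/s}y .
\]
The operator $R$ extends by continuity to the band of $L_p(\mu)$ supported in
$[v>0]$, and by zero to the complementary band. The operator $M'$ is bounded
because $L_{p,\infty}(\beta)\subset L_s(\beta)$ and $L_s(w)\subset Y$.
\end{proof}

\begin{rem}
The strict inequalities for $s$ are needed, even for operators of rank one. For
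$q>1$ no non-zero multiplication operator maps $L_q[0,1]$ into a space
$L_{q,1}(\alpha)$, and none maps a space $L_{p,\infty}(\beta)$ into $L_p[0,1]$,
where $\alpha$ and $\beta$ are absolutely continuous. To see this, restrict to a
set of positive measure on which the multiplier and the density are comparable to
constants.
\end{rem}

\begin{thebibliography}{GLTT}\small
\bibitem[AB]{AB} C.~D. Aliprantis, O. Burkinshaw, \emph{Positive Operators},
Springer, 2006.
\bibitem[Bo]{Bo} J. Bourgain, New Banach space properties of the disc algebra and
$H^\infty$, Acta Math. 152 (1984), 1--48.
\bibitem[CVZ]{CVZ} C. Chekuri, J. Vondr\'ak, R. Zenklusen, Submodular function
maximization via the multilinear relaxation and contention resolution schemes,
SIAM J. Comput. 43 (2014), 1831--1879.
\bibitem[De]{De} A. Defant, Variants of the Maurey--Rosenthal theorem for quasi
K\"othe function spaces, Positivity 5 (2001), 153--175; arXiv:math/9908111.
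\bibitem[DJT]{DJT} J. Diestel, H. Jarchow, A. Tonge, \emph{Absolutely Summing
Operators}, Cambridge Univ. Press, 1995.
\bibitem[GR]{GR} J. Garc\'ia-Cuerva, J.~L. Rubio de Francia, \emph{Weighted Norm
Inequalities and Related Topics}, North-Holland, 1985.
\bibitem[GLTT]{GLTT} E. Garc\'ia-S\'anchez, D.~H. Leung, M.~A. Taylor,
P. Tradacete, Banach lattices with upper $p$-estimates: renorming and
factorization, arXiv:2601.11056.
\bibitem[JS]{JS} W.~B. Johnson, G. Schechtman, Sums of independent random
variables in rearrangement invariant function spaces, Ann. Probab. 17 (1989),
789--808.
\bibitem[Ka]{Ka} N.~J. Kalton, Convexity conditions for non-locally convex
lattices, Glasgow Math. J. 25 (1984), 141--152.
\bibitem[KLW]{KLW} N.~J. Kalton, E. Lorist, L. Weis, Euclidean structures and
operator theory in Banach spaces, Mem. Amer. Math. Soc. 288 (2023);
arXiv:1912.09347.
\bibitem[KM]{KM} N.~J. Kalton, S.~J. Montgomery-Smith, Set-functions and
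factorization, Arch. Math. 61 (1993), 183--200.
\bibitem[LT]{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach Spaces
II}, Springer, 1979.
\bibitem[MS]{MS} M. Masty{\l}o, E.~A. S\'anchez P\'erez, Factorization of
operators through Orlicz spaces, Bull. Malays. Math. Sci. Soc. 40 (2017).
\bibitem[Ma]{Ma} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs
lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque 11 (1974).
\bibitem[Ni]{Ni} E.~M. Nikishin, Resonance theorems and superlinear operators,
Russian Math. Surveys 25 (1970), no.~6.
\bibitem[Pi]{Pi} G. Pisier, Factorization of operators through $L_{p\infty}$ or
$L_{p1}$ and non-commutative generalizations, Math. Ann. 276 (1986), 105--136.
\bibitem[Ro]{Ro} H.~P. Rosenthal, On subspaces of $L^p$, Ann. of Math. 97 (1973),
344--373.
\bibitem[ST1]{ST1} E.~A. S\'anchez P\'erez, P. Tradacete, $(p,q)$-regular
operators between Banach lattices, Monatsh. Math. 188 (2019), 321--350.
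\bibitem[ST2]{ST2} E.~A. S\'anchez P\'erez, P. Tradacete, $p$-regularity and
weights for operators between $L^p$-spaces, arXiv:1803.10652.
\end{thebibliography}

\end{document}
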